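\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\tr}{\triangleright}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\cxty}{\mathit{cxty}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\ov}[1]{\overrightarrow{#1}}
\newcommand{\IH}{{\em IH}}

\title{A short arithmetical proof of the strong normalization\\
of the $\lambda$- and $\lambda\mu$-calculi\\ with recursive types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle \pagestyle{plain}

\begin{abstract}
The simply typed $\lambda$-calculus and $\lambda\mu$-calculus remain
strongly normalizing when types are taken modulo recursive equations
satisfying Mendler's positivity condition. David and Nour showed that
this can be proved in Peano arithmetic. We give a shorter arithmetical
proof. It rests on one lemma about terms, which does not depend on
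positivity and is applied twice. This lemma has three cases for the
$\lambda$-calculus and two more for the $\lambda\mu$-calculus.
\end{abstract}

\section{Introduction}

In the $\lambda$-calculus, simple types guarantee that every computation
stops. The guarantee is lost if arbitrary equations between types are
allowed: with $X \approx X \to o$, the looping term
$(\lambda x\,(x\;x)\;\lambda x\,(x\;x))$ has a type. Other equations,
such as $X \approx (X\to o)\to o$, make new terms typable and are
harmless.

Mendler \cite{Men} found the dividing line. Strong normalization holds
when no type variable is equal, modulo the equations, to a type in which
it occurs negatively. His proof solves the equations by fixed points in
the lattice of reducibility candidates, and so it goes beyond first order
arithmetic. See \cite{BDS} for a general account of recursive types.

David and Nour \cite{DN1} gave a proof in Peano arithmetic, both for the
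$\lambda$-calculus and for Parigot's $\lambda\mu$-calculus \cite{Par1}.
They order the type variables, split each group of mutually recursive
variables into two signs, and prove a substitution theorem by a series of
inductions. These rely on a description of minimal non-terminating
sub-terms and on an analysis of where the abstractions in a reduct come
from. For the $\lambda\mu$-calculus the inductions are done again, with a
special class of $\mu$-substitutions. In \cite{DN2} they approach the
classical systems by translations, which take the result for the
$\lambda$-calculus as given.

We prove here the same two theorems (theorems \ref{sn} and \ref{sn-mu}),
under the same hypothesis and again in Peano arithmetic, without this
machinery. The main step is lemma \ref{key}, a criterion for a set of
terms to be safe as arguments of every strongly normalizing term. We apply
it to one set, and the conclusion allows us to apply it to a second set.
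The theorem follows.

Several ingredients are borrowed. From \cite{DN1} we keep the idea of
substituting only terms of one sign, and the observation that a type
having both signs lies at a lower level. The induction on terms is the one
used for simple types in \cite{Dav}; see also \cite{JM}. Testing a term
against sequences of arguments is familiar from \cite{Par2}. Persistent
terms come from the study of the un-typed calculus by intersection types
\cite{CDZ,DHM,TD}, and corollary \ref{pers} is a typed form of a property
known in that setting. What we add is lemma \ref{key} and its double use.
No result of these papers is assumed.

Section \ref{S-lambda} presents the typed $\lambda$-calculus and section
\ref{S-proof} proves its strong normalization. Section \ref{S-mu} adds
what is needed for the $\lambda\mu$-calculus. Section \ref{S-conc}
contains some final remarks.

\section{The typed $\lambda$-calculus}\label{S-lambda}

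\begin{definition}
\begin{enumerate}
\item The $\lambda$-terms are given by
$M ::= x \mid \lambda x\,M \mid (M\;M)$. The reduction $\tr$ is the
compatible closure of $(\lambda x\,P\;Q) \tr P[x:=Q]$, and $\tr^*$ is its
reflexive and transitive closure.
\item Types are built with $\to$ from constants and from variables $X_i$
$(i\in I)$. Given types $F_i$ $(i \in I)$, we write $\approx$ for the least
congruence such that $X_i\approx F_i$ for all $i$.
\item A term is typable if it gets a type by the following rules, where a
context $\Gamma$ declares each variable at most once.
\[
\frac{}{\Gamma,x:U\vdash x:U}\qquad\qquad
\frac{\Gamma\vdash M:U\qquad U\approx V}{\Gamma\vdash M:V}
\]
\[
\frac{\Gamma,x:U\vdash M:V}{\Gamma\vdash\lambda x\,M:U\to V}\qquad\qquad
\frac{\Gamma\vdash M:U\to V\qquad\Gamma\vdash N:U}{\Gamma\vdash(M\;N):V}
\]
\end{enumerate}
\end{definition}

\begin{definition}
An occurrence in a type is negative if it lies in the left-hand side of an
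odd number of arrows. The congruence $\approx$ is good if there are no
variable $X$ and type $T\approx X$ such that $X$ has a negative occurrence
in $T$.
\end{definition}

{\em From now on $\approx$ is good and $I$ is finite.} Finiteness costs
nothing. A typing derivation needs only finitely many equations. If we drop
the others and regard their variables as constants, the congruence gets
smaller and so remains good.

\begin{lemma}\label{arrow}
\begin{enumerate}
\item If $U\to V\approx U'\to V'$, then $U\approx U'$ and $V\approx V'$.
\item No constant is congruent to an arrow.
\item A variable congruent to an arrow is congruent to some $F_i$ which is
itself an arrow.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the rewriting of types which replaces one occurrence of some $X_i$
by $F_i$. It generates $\approx$. Two different steps from a type act on
disjoint occurrences, so they can be joined by one step on each side. The
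rewriting is thus confluent, and congruent types have a common reduct. An
arrow is rewritten only inside its two sides, and a constant is not
rewritten at all. This gives (1) and (2). In (3), the variable rewrites to
an arrow, and the first arrow met on the way is one of the $F_i$. \qed
\end{proof}

We call {\em class} a type taken modulo $\approx$, and we use $A,B$ for
classes. The class $A\to B$ is well defined and, by lemma \ref{arrow}, it
determines $A$ and $B$. To avoid contexts, we fix a class for each term
variable, with infinitely many variables in each class.

\begin{definition}
The typed terms and their classes are defined as follows. A variable is a
typed term. If $x$ has class $A$ and $M$ has class $B$, then $\lambda x\,M$
has class $A\to B$. If $M$ has class $A\to B$ and $N$ has class $A$, then
$(M\;N)$ has class $B$.
\end{definition}

A typed term has exactly one class. This class is preserved when variables
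are replaced by terms of the same class, and hence by reduction. A typable
term becomes a typed term once its variables are renamed according to the
types they receive in a derivation, and renaming has no effect on
reductions. It is therefore enough to consider typed terms.

\medskip
\noindent{\bf Notations and remarks}
\begin{itemize}
\item ``Term'' now means typed term. Substitutions are finite, simultaneous
and respect classes. Bound variables are renamed to avoid capture. We write
$[\sigma+x:=N]$ for $\sigma$ extended to a new variable $x$.
\item $(M\;\ov N)$ is $M$ applied successively to the terms of the finite,
possibly empty, sequence $\ov N$. {\em We only consider sequences for which
this application is typed.} We write $\ov N\in\cA$ when all these terms
belong to $\cA$.
\item $\SN$ is the set of terms whose reductions have bounded length, that
is, since $\tr$ is finitely branching, of strongly normalizing terms. The
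least bound is $\eta(M)$, and $\cxty(M)$ is the size of $M$. Sub-terms and
reducts of a term of $\SN$ are in $\SN$.
\item Pairs are ordered lexicographically, and \IH\ stands for the induction
hypothesis.
\end{itemize}

\section{Proof of the strong normalization}\label{S-proof}

\subsection{The idea of the proof}

Call a term persistent if it is strongly normalizing whatever strongly
normalizing arguments it is given. It is enough to show that every term of
$\SN$ is persistent. We first show, without using positivity, that
\begin{center}
$(*)$\quad a term of $\SN$ applied to persistent arguments is in $\SN$.
\end{center}

Now take the equation $X\approx(X\to o)\to o$, and let $\cA$ be the set of
terms of $\SN$ of type $X\to o$. We show, by induction on $M\in\SN$, that
$M$ stays in $\SN$ when members of $\cA$ are substituted in it and given to
it as arguments. The only difficult case is when some $N\in\cA$ arrives in
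head position. Its argument has type $X$ and comes from a proper sub-term of
$M$. By the \IH, this argument can be applied to any member of $\cA$. But,
for a term of type $X$, {\em this is what persistence means}. So $(*)$
settles the case, and we never have to look inside $N$.

This induction and the proof of $(*)$ are two instances of lemma \ref{key}.

\subsection{Some lemmas on the reduction}

If $R=\lambda x\,P$ is an abstraction, we write $R\bullet Q$ for the
contractum $P[x:=Q]$ of $(R\;Q)$. We use two elementary properties of
substitution.
\begin{itemize}
\item[(S1)] $(R\bullet Q)[\sigma]=R[\sigma]\bullet Q[\sigma]$.
\item[(S2)] If $R\tr R'$, then $R\bullet Q\tr R'\bullet Q$. If $Q\tr Q'$,
then $R\bullet Q\tr^* R\bullet Q'$.
\end{itemize}

\begin{lemma}\label{head}
Let $R$ be an abstraction. If $Q\in\SN$ and $((R\bullet Q)\;\ov N)\in\SN$,
then $(R\;Q\;\ov N)\in\SN$.
\end{lemma}

\begin{proof}
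We have $\ov N\in\SN$ and, by (S2), $R\in\SN$. A reduction of
$(R\;Q\;\ov N)$ begins with at most $\eta(R)+\eta(Q)+\sum_j\eta(N_j)$ steps
inside $R$, $Q$ and $\ov N$. If it goes on, it contracts the head redex. By
(S2), the result is a reduct of $((R\bullet Q)\;\ov N)$, and this bounds the
number of remaining steps. \qed
\end{proof}

\begin{definition}
For a set $\cA$ of terms, let
\[
\cA^\circ=\{M \;/\; (M\;\ov N)\in\SN \mbox{ for all } \ov N\in\cA\}.
\]
The members of $\cP=\SN^\circ$ are called persistent.
\end{definition}

Since the sequence may be empty, $\cA^\circ\subseteq\SN$ for every $\cA$.

\begin{lemma}\label{key}
Assume that $(N\;\ov P)\in\SN$ for all $N\in\cA$ and all
$\ov P\in\cA\cup\cA^\circ$. Then $\cA^\circ=\SN$.
\end{lemma}

\begin{proof}
The assumption implies $\cA\subseteq\SN$. We prove that
$M[\sigma]\in\cA^\circ$ for every $M\in\SN$ and every substitution $\sigma$
by terms of $\cA$. The lemma is the case where $\sigma$ is empty.

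The proof is by induction on $\langle\eta(M),\cxty(M)\rangle$, so the \IH\
applies, with any such substitution, to the proper sub-terms and to the
one-step reducts of $M$. Let $\ov N\in\cA$. We must show that
$(M[\sigma]\;\ov N)\in\SN$.
\begin{enumerate}
\item $M=(x\;\ov P)$. By the \IH, $\ov{P[\sigma]}\in\cA^\circ$. If
$x\in\dom(\sigma)$, then $(\sigma(x)\;\ov{P[\sigma]}\;\ov N)\in\SN$ by the
assumption. Otherwise, our term is a variable applied to terms of $\SN$, so
it is in $\SN$.

\item $M=\lambda x\,P$. If $\ov N$ is empty, it is enough that
$P[\sigma]\in\SN$, which the \IH\ gives. If $\ov N=N_1\ov L$, then
$M[\sigma]\bullet N_1=P[\sigma+x:=N_1]$ is in $\cA^\circ$ by the \IH. Hence
$((M[\sigma]\bullet N_1)\;\ov L)\in\SN$, and lemma \ref{head} applies.

\item $M=(R\;Q\;\ov P)$, where $R$ is an abstraction. Let
$M'=((R\bullet Q)\;\ov P)$. By the \IH, $Q[\sigma]\in\SN$ and
$(M'[\sigma]\;\ov N)\in\SN$. By (S1), the latter term is
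$((R[\sigma]\bullet Q[\sigma])\;\ov{P[\sigma]}\;\ov N)$, and lemma
\ref{head} applies. \qed
\end{enumerate}
\end{proof}

\begin{corollary}\label{pers}
If $M\in\SN$ and $\ov P\in\cP$, then $(M\;\ov P)\in\SN$.
\end{corollary}

\begin{proof}
Since $\cP\cup\cP^\circ\subseteq\SN$, the assumption of lemma \ref{key}
holds for $\cP$ by the definition of persistence. Thus $\cP^\circ=\SN$. \qed
\end{proof}

\subsection{A lemma on the congruence}

\begin{definition}
We make the classes into a directed graph. Each class $A\to B$ has a
negative edge to $A$ and a positive edge to $B$, and there are no other
edges. A path is negative if it has an odd number of negative edges, and
positive otherwise. We denote by $A^+$ (resp. $A^-$) the set of ends of the
positive (resp. negative) paths from $A$, and by $\rk(A)$ the cardinality of
$A^+\cup A^-$.
\end{definition}

The empty path gives $A\in A^+$. Note also that the class of each argument
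in $(M\;\ov N)$ is reached from the class of $M$ by some positive edges
followed by one negative edge. Therefore:
\begin{itemize}
\item[(P)] If the class of $M$ is in $A^+$ (resp. $A^-$), then the classes
of its arguments are in $A^-$ (resp. $A^+$).
\end{itemize}

\begin{lemma}\label{rank}
For every class $A$, $\rk(A)$ is finite. If $B\in A^+\cap A^-$, then
$\rk(B)<\rk(A)$.
\end{lemma}

\begin{proof}
Take a type $U$ in $A$. The classes of the sub-expressions of $U$ and of the
$F_i$ form a finite set. By lemma \ref{arrow}, no edge leaves this set. So
$\rk(A)$ is finite.

Let $B\in A^+\cap A^-$. Whatever is reachable from $B$ is reachable from
$A$, so it is enough to show that $A$ is not reachable from $B$. If it were,
one of the two paths from $A$ to $B$ would extend to a negative closed path.
Among all the types belonging to the vertices of this closed path, choose
one of least size. It is congruent to an arrow, so it is not a constant. It
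is not an arrow, since one of its two sides would be a smaller type
belonging to the next vertex. It is thus a variable $X$.

Now go once round the path, starting from $X$. At each step, replace the
current sub-expression by a congruent arrow and move to the side indicated
by the edge. At the end, replace the current sub-expression by $X$. This
yields a type $T\approx X$ with a negative occurrence of $X$, which is
impossible since $\approx$ is good. \qed
\end{proof}

\subsection{Proof of the theorem}

\begin{proposition}\label{main}
Every term of $\SN$ is persistent.
\end{proposition}

\begin{proof}
We prove this for the terms of class $A$, by induction on $\rk(A)$. Let
$\cA$ be the set of terms of $\SN$ whose class is in $A^-$.

\smallskip
\noindent{\em Claim: every $P\in\cA\cup\cA^\circ$ whose class is in $A^+$ is
persistent.}

If $P\in\cA$, its class is in $A^+\cap A^-$, and we use lemma \ref{rank} and
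the \IH. If $P\in\cA^\circ$, we note that, by (P), all the strongly
normalizing arguments that $P$ can be given are in $\cA$. This proves the
claim.

\smallskip
Consider $(N\;\ov P)$ with $N\in\cA$ and $\ov P\in\cA\cup\cA^\circ$. By (P),
the classes of the terms $\ov P$ are in $A^+$. By the claim, these terms are
persistent. By corollary \ref{pers}, $(N\;\ov P)\in\SN$. Lemma \ref{key}
thus gives $\cA^\circ=\SN$. Since $A\in A^+$, the claim now shows that every
term of $\SN$ of class $A$ is persistent. \qed
\end{proof}

\begin{theorem}\label{sn}
If $\approx$ is good, every typable $\lambda$-term is strongly normalizing.
This statement is provable in Peano arithmetic.
\end{theorem}

\begin{proof}
By induction on the typed term. Variables and abstractions are immediate.
For $(M\;N)$, the \IH\ gives $M,N\in\SN$, and $M$ is persistent by
proposition \ref{main}.

It remains to check that the proof is arithmetical. Take the code of the
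finite list of equations as a parameter, and represent a class by the least
code of its members. Then $\approx$, goodness, the class of a term, $\SN$,
$\eta$, $A^+$, $A^-$ and $\rk$ all have first order definitions. If $\cA$ is
defined by a formula, so is $\cA^\circ$. Lemma \ref{key} is a scheme in
$\cA$, and we use only two of its instances: one for the formula defining
$\cP$, and one for the formula ``$M\in\SN$ and the class of $M$ is in
$A^-$'', where $A$ is a parameter. All the inductions therefore concern
fixed first order formulas, and they are on integers or pairs of integers.
This gives a single proof in Peano arithmetic, valid for all systems of
equations and all terms. \qed
\end{proof}

\section{The typed $\lambda\mu$-calculus}\label{S-mu}

As in \cite{DN1}, we take the liberal syntax, where the body of a $\mu$ may
be any term.

\begin{definition}
We add $\mu$-variables $\alpha,\beta,\ldots$, the terms $\mu\alpha\,M$ and
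$(\alpha\;M)$, and a type constant $\bot$. With $\neg U=U\to\bot$, the new
typing rules are
\[
\frac{\Gamma,\alpha:\neg U\vdash M:\bot}{\Gamma\vdash\mu\alpha\,M:U}
\qquad\qquad
\frac{\Gamma,\alpha:\neg U\vdash M:U}
     {\Gamma,\alpha:\neg U\vdash(\alpha\;M):\bot}
\]
The new reduction rule is $(\mu\alpha\,P\;Q)\tr\mu\alpha\,P'$, where $P'$
results from $P$ by changing, recursively, each sub-term $(\alpha\;L)$ into
$(\alpha\;(L\;Q))$.
\end{definition}

We pass to typed terms as before. A $\mu$-variable declared with $\neg U$ is
given the class of $U$. If $M$ has class $\bot$, then $\mu\alpha\,M$ has the
class of $\alpha$. If $M$ has the class of $\alpha$, then $(\alpha\;M)$ has
class $\bot$.

A substitution $\sigma$ may now also send a $\mu$-variable $\alpha$ of class
$A_1\to\cdots\to A_k\to B$, where $k\geq0$, to a pair $(\beta,\ov L)$, where
$\beta$ has class $B$ and $L_1,\ldots,L_k$ have classes $A_1,\ldots,A_k$. It
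then acts by
\[
(\alpha\;P)[\sigma]=(\beta\;(P[\sigma]\;\ov L)).
\]
For $\alpha\notin\dom(\sigma)$, read $\beta=\alpha$ and $k=0$. Substitutions
still preserve classes. We count $\mu\alpha\,P$ as an abstraction and put
\[
(\mu\alpha\,P)\bullet Q=\mu\beta\,P[\alpha:=(\beta,Q)]
\qquad(\beta\mbox{ fresh}).
\]
Up to the name of the bound variable, both reduction rules now read
$(R\;Q)\tr R\bullet Q$, and they preserve classes.

Property (S1) follows from the identities
\[
\begin{array}{rcl}
P[x:=Q][\sigma]&=&P[\sigma][x:=Q[\sigma]],\\[2pt]
P[\alpha:=(\beta,Q)][\sigma]&=&P[\sigma][\alpha:=(\beta,Q[\sigma])],
\end{array}
\]
where $x,\alpha,\beta$ do not appear in $\sigma$. Both are checked by
induction on $P$. By (S1), a reduction step remains a reduction step under
substitution, which is the first half of (S2). The second half holds because
$Q$ is merely copied in $R\bullet Q$. Lemma \ref{head} uses only (S2) and the
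fact that an abstraction is reduced inside its body, so it holds with the
same proof.

\begin{lemma}\label{key-mu}
Lemma \ref{key} holds for the $\lambda\mu$-calculus.
\end{lemma}

\begin{proof}
We prove the same statement by the same induction. The condition on $\sigma$
is that all the terms it carries, including those in the pairs
$(\beta,\ov L)$, are in $\cA$. Cases 1 to 3 are unchanged, and case 3 covers
both kinds of redexes. By lemma \ref{arrow}, a term $(\alpha\;P)$ cannot be
given an argument. So only two cases remain.
\begin{enumerate}
\setcounter{enumi}{3}
\item $M=(\alpha\;P)$. Then $\ov N$ is empty and
$M[\sigma]=(\beta\;(P[\sigma]\;\ov L))$ with $\ov L\in\cA$. This term is in
$\SN$ because $P[\sigma]\in\cA^\circ$ by the \IH.

\item $M=\mu\alpha\,P$. Let $\ov N=N_1,\ldots,N_k$. For $0\leq j\leq k$, take
a fresh $\beta_j$ and put
\[
R_j=\mu\beta_j\,P[\sigma+\alpha:=(\beta_j,N_1\ldots N_j)].
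\]
Then $R_0=M[\sigma]$, and $R_j\bullet N_{j+1}=R_{j+1}$ for $j<k$. By the \IH\
for $P$, $R_k\in\SN$. Lemma \ref{head} then gives
$(R_j\;N_{j+1}\ldots N_k)\in\SN$ successively for $j=k-1,\ldots,0$. \qed
\end{enumerate}
\end{proof}

\begin{theorem}\label{sn-mu}
If $\approx$ is good, every typable $\lambda\mu$-term is strongly
normalizing. This statement is provable in Peano arithmetic.
\end{theorem}

\begin{proof}
Corollary \ref{pers} and proposition \ref{main} were deduced from lemma
\ref{key}, lemma \ref{rank} and (P) without looking at the form of the terms.
By lemma \ref{key-mu}, they remain true. We conclude as in theorem \ref{sn},
since $\mu\alpha\,P$ and $(\alpha\;P)$ are in $\SN$ when $P$ is. The
formalization is the same. \qed
\end{proof}

\section{Remarks and open questions}\label{S-conc}

\begin{enumerate}
\item The proof uses few facts about classes: an arrow determines its two
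sides, $\bot$ is not an arrow, finitely many classes are reachable from each
class, and there is no negative closed path. It therefore applies as it
stands when types are regular infinite trees in which no sub-tree has a
negative occurrence in itself.

\item David and Nour ask whether their proof extends to intersection types
with equations. Lemma \ref{key} does not mention positivity, which may help,
but property (P) relies on each term having a single class. We leave this
question open.

\item We have not tried to determine how much induction is needed. Are
theorems \ref{sn} and \ref{sn-mu} provable in primitive recursive
arithmetic?
\end{enumerate}

\end{document}
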